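\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Erg}{Erg}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Ed}{\mathbb E^d}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\overline{\mathbb P}}
\newcommand{\Eb}{\overline{\mathbb E}}
\newcommand{\1}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{hyp}{Assumptions}

\begin{document}

\title[Large deviations for the contact process: a short proof]{A short proof of the large deviation inequalities for the contact process in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the contact process in random environment, Garet and Marchand showed that the hitting time $t(x)$ is exponentially unlikely to differ by a fixed proportion from the value $\mu(x)$ predicted by the shape theorem. We give a short proof of their inequalities under the same assumptions. For the upper deviations, the block construction and the theory of dependent oriented percolation are replaced by two renewal inequalities, obtained by deleting one site from the lattice. For the lower deviations, we use the independence of the crossings of concentric shells.
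\end{abstract}

\maketitle

\section{Introduction}

The shape theorem for the supercritical contact process goes back to Durrett and Griffeath~\cite{DG} and Bezuidenhout and Grimmett~\cite{BG}. Garet and Marchand proved it in a random environment in~\cite{GM12}, and obtained the corresponding large deviation inequalities in~\cite{GM14}. Our purpose is to give a simpler way of passing from the first of these two papers to the second.

Let $\Ed$ be the edge set of $\Zd$ and $\lambda_c(\Zd)$ the critical rate of the homogeneous contact process. Fix $\lambda_c(\Zd)<\lambda_{\min}\le\lambda_{\max}<\infty$. An environment is an element $\lambda$ of $\Lambda=[\lambda_{\min},\lambda_{\max}]^{\Ed}$. In this environment, the infection crosses the edge $e$ at rate $\lambda_e$, and each infected site recovers at rate $1$. Write $\xi^D_t$ for the infected set at time $t$ when the initial set is $D$. The hitting time and the coupling time of a site $x$ are
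$$t(x)=\inf\{t:\ x\in\xi^0_t\},\qquad t'(x)=\inf\{t:\ \forall s\ge t\quad x\notin\xi^{\Zd}_s\setminus\xi^0_s\}.$$
Put $H_t=\{x: t(x)\le t\}$ and $K'_t=\{x: t'(x)\le t\}$; a tilde over one of these sets means that $[0,1]^d$ has been added to it.

The environment has a law $\nu$, which is subject to one of the following conditions.

\begin{hyp}[E]
$\nu$ is a stationary law on $\Lambda$, and $\{ay: a\ge0,\ y\in\Erg(\nu)\}$ is dense in $\Rd$. Here $\Erg(\nu)$ consists of the nonzero $y\in\Zd$ for which the shift by $y$ is ergodic.
\end{hyp}

\begin{hyp}[E']
$\nu=\nu_0^{\otimes\Ed}$ for a law $\nu_0$ on $[\lambda_{\min},\lambda_{\max}]$.
\end{hyp}

Condition (E') implies (E) and covers the homogeneous process. Let $\P_\lambda$ be the law in the environment $\lambda$, let $\Pb_\lambda$ be this law given that $\xi^0$ survives, and set $\P=\int\P_\lambda\,d\nu(\lambda)$ and $\Pb=\int\Pb_\lambda\,d\nu(\lambda)$. Under (E), the shape theorem provides a norm $\mu$, with unit ball $A_\mu$, such that $t(x)/\mu(x)\to1$ $\Pb$-almost surely. We write $\|\cdot\|$ for the $\ell^1$ norm.

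The three results below are Theorems 1.1, 1.2 and 1.4 of the arXiv version of~\cite{GM14}. The main one bounds the probability of slow growth.

\begin{theorem}\label{upper}
Assume (E) and let $\epsilon\in(0,1)$. There are a constant $B>0$ and a finite random variable $A(\lambda)$ such that, for $\nu$-almost every $\lambda$, all $x\in\Zd$ and all $T\ge0$,
\begin{align}
\Pb_\lambda\big(t(x)\ge(1+\epsilon)\mu(x)\big)&\le A(\lambda)e^{-B\|x\|},\label{u1}\\
\Pb_\lambda\big(t'(x)\ge(1+\epsilon)\mu(x)\big)&\le A(\lambda)e^{-B\|x\|},\label{u2}\\
\Pb_\lambda\big(\exists t\ge T\quad(1-\epsilon)tA_\mu\not\subset\tilde K'_t\cap\tilde H_t\big)&\le A(\lambda)e^{-BT}.\label{u3}
\end{align}
\end{theorem}

Write $(0,0)\to(x,s)\to\infty$ if $x\in\xi^0_s$ and the process started from $x$ at time $s$ survives. The next estimate carries most of the weight of the original proof of Theorem~\ref{upper}. Here it is a by-product.

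\begin{theorem}\label{density}
There are $A,B,C,\vartheta>0$ such that, for all $\lambda\in\Lambda$, $x\in\Zd$ and $t\ge C\|x\|$,
$$\Pb_\lambda\big(\Leb\{s\in[0,t]:\ (0,0)\to(x,s)\to\infty\}\le\vartheta t\big)\le Ae^{-Bt}.$$
\end{theorem}

The last result bounds the probability of fast growth.

\begin{theorem}\label{lower}
Assume (E') and let $\epsilon\in(0,1)$. There are $A,B>0$ such that, for all $x\in\Zd$ and $T\ge0$,
\begin{align}
\P\big(t(x)\le(1-\epsilon)\mu(x)\big)&\le Ae^{-B\|x\|},\label{l1}\\
\P\big(\exists t\ge T\quad H_t\not\subset(1+\epsilon)tA_\mu\big)&\le Ae^{-BT}.\label{l2}
\end{align}
\end{theorem}

The paper~\cite{GM14} also shows that the lower tail has a rate function and that the exponential order is optimal. Those arguments are separate, and we do not revisit them.

The difficulty in Theorem~\ref{upper} is that the infection which first reaches $x$ may die out. One therefore works with a regeneration time, the essential hitting time $\sigma(x)$ of~\cite{GM12}, and has to show that it has exponential moments. In~\cite{GM14} this is done with a space-time block event, a comparison with dependent oriented percolation, estimates from~\cite{GMdop} on the density of immortal points in such percolation models, and two restart procedures. We know of no other proof; Heydenreich, Hirsch and Valesin~\cite{HHV}, who need a variant of the bound, refer to this one.

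We argue as follows. Given the process on $\Zd\setminus\{x\}$, its attempts to infect $x$ form a Poisson process. The probability of avoiding $x$ is thus a Laplace transform of the (weighted) time spent next to $x$, and the known tail bound for $t(x)$ becomes a statement about an occupation time. Two renewal inequalities then restore the site $x$. They are analogues of the classical first-entrance decompositions for Markov chains with a taboo state. As for Theorem~\ref{lower}, we keep the path-counting scheme of Grimmett and Kesten~\cite{GK} used in~\cite{GM14}, but combine it with the standard percolation device of disjoint annuli, taken for the norm $\mu$. This removes both the loop erasure and the comparison with a product measure.

Three ingredients are adapted from~\cite{GM14} and proved again below: the use of the Chernoff bound with the ergodic theorem in Section~\ref{s:chernoff}, the comparison of an occupation time with the duration of the failed trials in Section~\ref{s:sigma}, and the common ancestor in Lemma~\ref{onebox}. No result of~\cite{GM14} or~\cite{GMdop} is assumed. What we quote from~\cite{GM12} rests ultimately on~\cite{BG}, and all of it is also taken as known in~\cite{GM14}.

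Section~2 fixes the notation and lists these inputs. Theorems~\ref{upper} and~\ref{density} are proved in Section~3, and Theorem~\ref{lower} in Section~4.

\section{Preliminaries}

\subsection{Definition of the model}
We use Harris' graphical construction. Under $\P_\lambda$, the edges $e$ and the sites $z$ carry independent Poisson processes of \emph{marks}, with rates $\lambda_e$ and $1$ respectively. An \emph{open path} from $(y,s)$ to $(y',s')$ with $k$ jumps consists of a lattice path $y=z_0,\dots,z_k=y'$ and times $s=s_0<\dots<s_k\le s_{k+1}=s'$ such that $s_i$ is a mark of $\{z_{i-1},z_i\}$ for $1\le i\le k$, and $z_i$ has no mark in $(s_i,s_{i+1}]$ for $0\le i\le k$. Then $\xi^D_t$ is the set of $y$ such that an open path joins $D\times\{0\}$ to $(y,t)$. Let
$$\tau^D=\inf\{t:\ \xi^D_t=\varnothing\},\qquad t^D(x)=\inf\{t:\ x\in\xi^D_t\},\qquad\kappa=2d\lambda_{\max}.$$

The shift $\theta_s$ discards the marks in $[0,s]$ and takes $s$ as the new origin of time. The shift $T_x$ takes $x$ as the new origin of space. It maps $\P_\lambda$ to $\P_{x.\lambda}$, where $(x.\lambda)_e=\lambda_{x+e}$.

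Given $x$, define stopping times by $v_0=0$ and, for $k\ge1$,
$$u_k=\inf\{t\ge v_{k-1}:\ x\in\xi^0_t\},\qquad v_k=u_k+\tau^x\circ\theta_{u_k};$$
once one of them is infinite, so are the later ones. If $u_k<v_k=\infty$, we put $\sigma(x)=u_k$ and $\tilde\theta_x=T_x\circ\theta_{\sigma(x)}$. On survival, $\sigma(0)=0$.

\subsection{Previous results}

\begin{prop}[{\cite[Proposition 5]{GM12}}]
There are $A_0\ge1$ and $B_0,c,\rho>0$ such that, for all $\lambda\in\Lambda$, $x\in\Zd$ and $t\ge0$,
\begin{align}
\P_\lambda(\tau^0=\infty)&\ge\rho,\label{surv}\\
\P_\lambda(t<\tau^0<\infty)&\le A_0e^{-B_0t},\label{finite}\\
\P_\lambda\big(t(x)\ge\|x\|/c+t,\ \tau^0=\infty\big)&\le A_0e^{-B_0t},\label{hit}\\
\P_\lambda\big(t'(0)>t,\ \tau^0=\infty\big)&\le A_0e^{-B_0t}.\label{couple}
\end{align}
\end{prop}

\begin{prop}[{\cite[Lemmas 6--8]{GM12}}]\label{regen}
Under $\Pb_\lambda$, the time $\sigma(x)$ is almost surely well defined. The configuration shifted by $\tilde\theta_x$ has law $\Pb_{x.\lambda}$ and is independent of $\sigma(x)$.
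\end{prop}

The shifted configuration is in fact independent of the pair formed by $\sigma(x)$ and the marks in $[0,\sigma(x)]$. To see this, split $\{\tau^0=\infty\}$ into the events $\{u_k<\infty,\ \tau^x\circ\theta_{u_k}=\infty\}$ and apply the strong Markov property at $u_k$.

\begin{prop}[{\cite[Theorem 3]{GM12}}]\label{shape}
Under (E), there is a norm $\mu$ such that for each $\epsilon\in(0,1)$, $\Pb$-almost surely, for all large $t$,
$$\Zd\cap(1-\epsilon)tA_\mu\subset K'_t\cap\{x:\sigma(x)\le t\}\subset H_t\subset(1+\epsilon)tA_\mu.$$
In particular, $\sigma(x)/\mu(x)\to1$ $\Pb$-almost surely as $\|x\|\to\infty$.
\end{prop}

We also need the usual first moment bound on the number of jumps.

\begin{lemma}\label{jumps}
Let $M=e^2\kappa$. Fix a site $y$ and a time interval of length $t>0$. With $\P_\lambda$-probability at least $1-e^{-Mt}$, every open path that starts at the site $y$ and runs within this interval has fewer than $Mt$ jumps.
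\end{lemma}

\begin{proof}
Let $k=\lceil Mt\rceil$. Count the $k$-step lattice paths from $y$, each equipped with an increasing sequence of marks of its successive edges in the interval. Their expected number is at most $(\kappa t)^k/k!\le(e\kappa t/k)^k\le e^{-k}$.
\end{proof}

\section{Quenched upper large deviations}

Both theorems of this section follow from the next bound, which is Theorem~3.1 of the arXiv version of~\cite{GM14}.

\begin{theorem}\label{moment}
There are $\gamma,C_0>0$ such that $\Eb_\lambda[e^{\gamma\sigma(x)}]\le e^{C_0\|x\|}$ for all $\lambda\in\Lambda$ and $x\in\Zd$.
\end{theorem}

We shall deduce it from an estimate on the time that the infection spends at or next to the target $x$, namely
$$W^D_t=\Leb\{s\in[0,t]:\ \exists y\in\xi^D_s\quad\|y-x\|\le1\}.$$

\begin{prop}\label{key}
There are $\beta,b,C_1>0$ such that, for all $\lambda\in\Lambda$, $x\in\Zd$ and $t\ge0$,
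$$\E_\lambda\big[e^{-\beta W^0_t};\ \tau^0>t\big]\le C_1e^{C_1\|x\|-bt}.$$
\end{prop}

We first reduce Theorem~\ref{upper} to Theorem~\ref{moment}, then reduce the latter to Proposition~\ref{key}, and then prove the proposition. Theorem~\ref{density} comes last.

\subsection{Proof of Theorem~\ref{upper} from Theorem~\ref{moment}}\label{s:chernoff}

Let $\hat t(x)=\max(t(x),t'(x))$. We show that, for some deterministic $\alpha>0$,
\begin{equation}\label{goal}
A_1(\lambda):=\sup_{x\in\Zd}e^{-\alpha(1+\epsilon/2)\mu(x)}\,\Eb_\lambda\big[e^{\alpha\hat t(x)}\big]<\infty\qquad\nu\text{-almost surely.}
\end{equation}
Markov's inequality then gives~\eqref{u1} and~\eqref{u2}. Suppose that the inclusion in~\eqref{u3} fails at some $t\in[k,k+1)$, with $k\in\N$. Taking integer parts, we find a site $x$ with $\hat t(x)>k$ and $\mu(x)\le(1-\epsilon)k+O(1)$. By~\eqref{goal} and a union bound, this has probability at most $A_1(\lambda)\,O((k+1)^d)\,e^{-\alpha\epsilon k/2}$. Summing over $k\ge\lfloor T\rfloor$ gives~\eqref{u3}.

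We turn to~\eqref{goal}, and may assume $\gamma<B_0$. For $\alpha\in(0,\gamma]$, put $f_y(\lambda)=\log\Eb_\lambda[e^{\alpha\sigma(y)}]$. Theorem~\ref{moment} with Jensen's inequality, and~\eqref{surv} with~\eqref{couple}, give a constant $C$, independent of $\alpha,\lambda,y$, such that
\begin{equation}\label{rough}
0\le f_y(\lambda)\le C\alpha\mu(y),\qquad\log\Eb_\lambda\big[e^{\alpha\hat t(0)}\big]\le C.
\end{equation}
For all $s\ge0$ we have
$$y+\xi^0_s\circ\tilde\theta_y\ \subset\ \xi^0_{\sigma(y)+s}\ \subset\ \xi^{\Zd}_{\sigma(y)+s}\ \subset\ y+\xi^{\Zd}_s\circ\tilde\theta_y,$$
and hence $\hat t(y+z)\le\sigma(y)+\hat t(z)\circ\tilde\theta_y$. By Proposition~\ref{regen} and induction, every decomposition $x=y_1+\dots+y_k$ yields
\begin{equation}\label{chain}
\log\Eb_\lambda\big[e^{\alpha\hat t(x)}\big]\le C+\sum_{i=1}^kf_{y_i}\big((y_1+\dots+y_{i-1}).\lambda\big).
\end{equation}

Let $\delta=\epsilon/(4+4C)$. By (E) and compactness, there is a finite set $F\subset\Erg(\nu)$ such that each $x\in\Zd$ satisfies $\mu\big(x-\frac{\mu(x)}{\mu(y)}y\big)\le\delta\mu(x)$ for some $y=y(x)\in F$. For $z\ne0$, Theorem~\ref{moment} gives $\Eb[e^{\gamma\sigma(z)/\|z\|}]\le e^{C_0}$, so the convergence $\sigma(z)/\mu(z)\to1$ holds in $L^1(\Pb)$. Choose an integer $m\ge1$ with $\Eb[\sigma(my)]<(1+\delta)\mu(my)$ for all $y\in F$. Then fix $\alpha$ so small that
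\begin{equation}\label{mean}
\forall y\in F\qquad\int f_{my}\,d\nu\le\log\Eb\big[e^{\alpha\sigma(my)}\big]\le\alpha(1+\delta)\mu(my).
\end{equation}

Given $x$, let $y=y(x)$ and $n=\lfloor\mu(x)/\mu(my)\rfloor$. For $0\le j<m$, decompose $x$ into one step $jy$, then $n$ steps $my$, and a remainder, whose $\mu$-norm is at most $\delta\mu(x)+\mu(my)$. The shift by $my$ need not be ergodic, so we average~\eqref{chain} over $j$. Bounding the first and last steps by~\eqref{rough}, we get
$$\log\Eb_\lambda\big[e^{\alpha\hat t(x)}\big]\le O(1)+C\alpha\delta\mu(x)+\frac1m\sum_{k=0}^{nm-1}f_{my}(ky.\lambda).$$
Apply Birkhoff's theorem to each of the finitely many $y\in F$. By~\eqref{mean}, for $\nu$-almost every $\lambda$ the right side is at most $\alpha(1+\epsilon/4+o(1))\mu(x)$ as $\|x\|\to\infty$. This proves~\eqref{goal}.\qed

\subsection{Deleting a site}
Fix $\lambda$, $x$ and a finite set $D\not\ni x$. Let $\eta_t\subset\xi^D_t$ be the set reached from $D\times\{0\}$ by open paths that avoid $x$. Call $s$ an \emph{attempt} if it is a mark of an edge $\{x,y\}$ with $y\in\eta_s$. The process $\eta$ does not use the edges at $x$. Given $\eta$, the attempts therefore form a Poisson process with intensity
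$$r(s)=\sum_{y\sim x}\lambda_{\{x,y\}}\1_{\{y\in\eta_s\}}\le\kappa\1_{\{\eta_s\ne\varnothing\}}.$$
The first attempt occurs at time $t^D(x)$, and $\xi^D$ coincides with $\eta$ before that time. With $R(t)=\int_0^tr(s)\,ds$, it follows that
\begin{gather}
\E_\lambda\big[e^{-R(t)};\ \eta_t\ne\varnothing\big]=\P_\lambda\big(t^D(x)>t,\ \tau^D>t\big),\label{taboo}\\
R(t)\le\kappa W^D_t\ \text{ for all }t,\qquad R(t)\ge\lambda_{\min}W^D_t\ \text{ for }t\le t^D(x).\label{compare}
\end{gather}
The Poisson property also gives $\P_\lambda(R(t^D(x))>u)\le e^{-u}$. Hence, for $0<a<\lambda_{\min}$,
\begin{equation}\label{wait}
\E_\lambda\big[\exp\big(aW^D_{t^D(x)}\big);\ t^D(x)<\infty\big]\le p:=\frac{\lambda_{\min}}{\lambda_{\min}-a}.
\end{equation}
This last bound holds trivially when $x\in D$.

\subsection{Proof of Theorem~\ref{moment} from Proposition~\ref{key}}\label{s:sigma}

Write $W=W^0$. Proposition~\ref{key} says that $W$ grows linearly, so it suffices to see that $W$ is still small at time $\sigma(x)$. By~\eqref{surv} and~\eqref{finite}, for $0<a<B_0$,
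$$\E_\lambda\big[e^{a\tau^x};\ \tau^x<\infty\big]\le q:=1-\rho+\frac{aA_0}{B_0-a}.$$
Fix $a$ so small that $pq<1$. On $[u_k,v_k]$, the increment of $W$ is at most $\tau^x\circ\theta_{u_k}$. On $[v_{k-1},u_k]$, it is controlled by~\eqref{wait} with $D=\xi^0_{v_{k-1}}$. The strong Markov property gives $\E_\lambda[e^{aW_{u_k}};\,u_k<\infty]\le p(pq)^{k-1}$. Summing over $k$,
$$\E_\lambda\big[e^{aW_{\sigma(x)}};\ \tau^0=\infty\big]\le\frac p{1-pq}.$$
If $\sigma(x)>t$, then $W_t\le bt/(2\beta)$ or $W_{\sigma(x)}>bt/(2\beta)$. Markov's inequality in each case gives
$$\rho\,\Pb_\lambda(\sigma(x)>t)\le C_1e^{C_1\|x\|-bt/2}+\frac p{1-pq}\,e^{-abt/(2\beta)}.$$
For $0<\gamma<\min(b/2,ab/(2\beta))$, integration yields $\Eb_\lambda[e^{\gamma\sigma(x)}]\le C'e^{C_1\|x\|}$ with $C'$ independent of $\lambda$ and $x$. If $x\ne0$ we absorb $C'$ into the exponent, and the case $x=0$ is trivial.\qed

\subsection{Proof of Proposition~\ref{key}}

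Fix $\lambda$ and $x$. For $z\in\Zd$, let
$$\phi_z(t)=\E_\lambda\big[e^{-\beta W^z_t};\ \tau^z>t\big],\qquad g_z(t)=\P_\lambda\big(t^z(x)>t,\ \tau^z>t\big),$$
where $\beta\ge\kappa$ will be chosen below. Put $b=B_0/2$. By~\eqref{finite} and~\eqref{hit} in the environment $z.\lambda$,
\begin{equation}\label{gz}
g_z(t)\le G_ze^{-2bt},\qquad\text{where }G_z=2A_0e^{B_0\|x-z\|/c}.
\end{equation}

\emph{First entrance into $x$.} Let $z\ne x$, and define $\eta$ with $D=\{z\}$. If $\tau^z>t$, there is an open path from $(z,0)$ to time $t$. Either it avoids $x$, or it first enters $x$ at an attempt $s\le t$. In the second case $\tau^x\circ\theta_s>t-s$ and $W^z_t\ge W^z_s+W^x_{t-s}\circ\theta_s$. Since $\beta W^z\ge R$ by~\eqref{compare},
$$e^{-\beta W^z_t}\1_{\{\tau^z>t\}}\le e^{-R(t)}\1_{\{\eta_t\ne\varnothing\}}+\sum_{\text{attempts }s\le t}e^{-R(s)}\Big(e^{-\beta W^x_{t-s}}\1_{\{\tau^x>t-s\}}\Big)\circ\theta_s.$$
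The successive attempts are stopping times, so in expectation the shifted factor may be replaced by $\phi_x(t-s)$. Conditioning on $\eta$, we see that the sum has mean $\int_0^t\E_\lambda[r(s)e^{-R(s)}]\,\phi_x(t-s)\,ds$. Now~\eqref{taboo} gives
\begin{equation}\label{in}
\phi_z(t)\le g_z(t)+\kappa\int_0^tg_z(s)\,\phi_x(t-s)\,ds.
\end{equation}

\emph{First exit from $x$.} If an open path from $(x,0)$ to time $t$ never jumps, then $W^x_t=t$. Otherwise it first jumps at a mark $s$ of some edge $\{x,y\}$, and then $\tau^y\circ\theta_s>t-s$ and $W^x_t\ge s+W^y_{t-s}\circ\theta_s$. Summing over the marks of these edges in the same way,
\begin{equation}\label{out}
\phi_x(t)\le e^{-\beta t}+\lambda_{\max}\sum_{y\sim x}\int_0^te^{-\beta s}\phi_y(t-s)\,ds.
\end{equation}

\emph{Conclusion.} Let $G=2A_0e^{B_0/c}$, the value of $G_y$ for $y\sim x$, and take
$$\beta=b+2\kappa G\max(1,\kappa/b).$$
Fix $T<\infty$ and put $\Phi_z=\sup_{t\le T}e^{bt}\phi_z(t)$, which is finite. By~\eqref{gz} and~\eqref{in},
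$$\Phi_z\le G_z(1+\kappa\Phi_x/b)\qquad\text{for }z\ne x.$$
Inserting this into~\eqref{out}, we find
$$\Phi_x\le1+\frac{\kappa G}{\beta-b}\Big(1+\frac{\kappa\Phi_x}b\Big)\le\frac32+\frac{\Phi_x}2.$$
Thus $\Phi_x\le3$, and $\Phi_z\le G_z(1+3\kappa/b)$ for $z\ne x$. These bounds do not depend on $T$ or $\lambda$, and the case $z=0$ is the proposition.\qed

\subsection{Proof of Theorem~\ref{density}}

We regenerate alternately at $x$ and at a neighbor of $x$. Let $e_1$ be the first unit vector, and set
$$X=\sigma(e_1)+\sigma(-e_1)\circ\tilde\theta_{e_1},\qquad\Theta=\tilde\theta_{-e_1}\circ\tilde\theta_{e_1}.$$
Let $Y$ be the first mark of the origin or of an edge containing it. On survival, $Y\le\sigma(e_1)\le X$, and $(0,0)\to(0,s)\to\infty$ for all $s<Y$. By the Markov property, $\{Y>s\}$ is independent of $\{\tau^0=\infty\}$ in any fixed environment. So, given survival, $Y$ is still exponential with rate at most $1+\kappa$.

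By Proposition~\ref{regen} and the remark after it, the pairs $(X_j,Y_j)=(X,Y)\circ\Theta^j\circ\tilde\theta_x$, $j\ge0$, are independent under $\Pb_\lambda$, and
$$\Eb_\lambda[e^{\gamma X_j}]\le e^{2C_0},\qquad\Eb_\lambda[e^{-Y_j}]\le\frac{1+\kappa}{2+\kappa}=:e^{-2h}.$$
They are also independent of $\sigma(x)$. For $t\ge4C_0\|x\|/\gamma$ and $n=\lceil\gamma t/(8C_0)\rceil$, Markov's inequality gives
$$\Pb_\lambda\Big(\sigma(x)+\sum_{j<n}X_j>t\Big)\le e^{2C_0-\gamma t/2},\qquad\Pb_\lambda\Big(\sum_{j<n}Y_j\le hn\Big)\le e^{-hn}.$$
Outside these two events, the set in Theorem~\ref{density} contains disjoint intervals of lengths $Y_0,\dots,Y_{n-1}$, and its measure exceeds $hn\ge h\gamma t/(8C_0)$.\qed

\section{Lower large deviations}

Assume (E'). Under $\P$, the mark processes of distinct sites and edges are then independent, and their joint law is invariant under space and time shifts.

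Fix $\epsilon\in(0,1)$, and let $\bar\mu$ be the largest $\mu$-norm of a neighbor of $0$, so that $\mu\le\bar\mu\|\cdot\|$. With $M$ as in Lemma~\ref{jumps}, put
$$J=1+(d+2M)\bar\mu,\qquad L=8J/\epsilon,\qquad N=L\ell,$$
where the integer $\ell$ will be taken large. An open path from $(y,s)$ to $(y',s')$ is called \emph{fast} if
$$s'-s\le N\qquad\text{and}\qquad\mu(y'-y)\ge(1+\epsilon)N.$$
Tile space-time by the boxes $Q_k=\ell k+[0,\ell)^{d+1}$, $k\in\Zd\times\N$. Let $p_\ell$ be the $\P$-probability that some fast path starts in a given box.

\subsection{Fast paths from one box}

\begin{lemma}\label{onebox}
We have $p_\ell\to0$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Let $T=2J\ell$, and let $E$ be the event that some fast path starts in $Q=[0,\ell)^d\times[T-2\ell,T-\ell)$. Both $E$ and $\{\tau^0=\infty\}$ are increasing in the marks of edges and decreasing in the marks of sites. The Harris--FKG inequality~\cite[Theorem 20.4]{LP} gives $\P_\lambda(E)\le\Pb_\lambda(E)$, and so $p_\ell\le\Pb(E)$.

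Consider the following three events.
\begin{enumerate}
\item[(i)] Every open path starting in $Q$ stays in $J\ell A_\mu$ up to time $T$.
\item[(ii)] If $y\in J\ell A_\mu$ and an open path joins $\Zd\times\{T-\ell\}$ to $(y,T)$, then $y\in\xi^{\Zd}_T$.
\item[(iii)] $\Zd\cap J\ell A_\mu\subset K'_T$ and $H_{T+N}\subset(1+\epsilon/2)(T+N)A_\mu$.
\end{enumerate}
By Lemma~\ref{jumps}, (i) fails with $\P$-probability at most $\ell^de^{-2M\ell}$. Reversing time on $[0,T]$ shows that (ii) fails at a given $y$ with probability $\P(\ell<\tau^y\le T)\le A_0e^{-B_0\ell}$, and there are $O(\ell^d)$ such sites. Since $\Pb\le\P/\rho$, the events (i) and (ii) have $\Pb$-probability tending to $1$. So does (iii), by Proposition~\ref{shape}.

It remains to see that together they exclude $E$. A fast path from $Q$ ends before time $T+N$, at a site $z$ with
$$\mu(z)\ge(1+\epsilon)N-J\ell>(1+\epsilon/2)(T+N),$$
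because $\epsilon N=8J\ell$. By (i), the path passes through a point $(y,T)$ with $y\in J\ell A_\mu$. By (ii), $y\in\xi^{\Zd}_T$, and by (iii), $y\in\xi^0_T$. Hence $z\in H_{T+N}$, which contradicts (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{lower}}

It suffices to find $A,B>0$ such that
\begin{equation}\label{fixed}
\forall t\ge0\qquad\P\big(H_t\not\subset(1+6\epsilon)tA_\mu\big)\le Ae^{-Bt}.
\end{equation}
Indeed, apply~\eqref{fixed} with $\epsilon/12$ in place of $\epsilon$. Taking $t=(1-\epsilon)\mu(x)$ gives~\eqref{l1}. Summing over integer times gives~\eqref{l2}, since $H_t\subset H_{\lceil t\rceil}$ and $(1+\epsilon/2)\lceil t\rceil\le(1+\epsilon)t$ for large $t$.

Take $\ell$ large enough that $\epsilon N\ge2\bar\mu$. Put $w=(1+2\epsilon)N$ and define the shells
$$S_i=\{z\in\Zd:\ iw\le\mu(z)<(i+1)w\},\qquad i\ge0.$$
We may assume $t\ge w/\epsilon$. Then $n=\lceil(1+\epsilon)t/N\rceil$ satisfies $nw\le(1+6\epsilon)t$. On the event in~\eqref{fixed}, some open path from $(0,0)$ leaves $S_0\cup\dots\cup S_{n-1}$ by time $t$. Discarding an event of probability at most $e^{-Mt}$, we may suppose that it has fewer than $Mt$ jumps.

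For $0\le i<n$, let $\pi_i$ be the last sojourn of this path in $S_i$ before it first reaches $\{\mu\ge(i+1)w\}$. This sojourn starts in $\{\mu\le iw+\bar\mu\}$ and ends in $\{\mu\ge(i+1)w-\bar\mu\}$. Its displacement therefore has $\mu$-norm at least $w-2\bar\mu\ge(1+\epsilon)N$. The $\pi_i$ are traversed one after another, so at most $t/N\le n/(1+\epsilon)$ of them last longer than $N$. Hence at least $\epsilon n/2$ of them are fast.

Let $Q_{k_i}$ be the box in which $\pi_i$ starts. Then $k_0=0$ and, since $t\le nL\ell$,
$$\sum_{i=1}^{n-1}\|k_i-k_{i-1}\|\le\frac{(M+1)t}\ell+(d+1)n\le\Delta n,\qquad\Delta:=(M+1)L+d+1.$$
The number of sequences $(k_i)_{i<n}$ with these two properties is at most
$$e^{\Delta n}\Big(\sum_{k\in\Z^{d+1}}e^{-\|k\|}\Big)^{n}\le\big(3^{d+1}e^\Delta\big)^n.$$

For a fixed sequence, consider the events ``some fast path starts in $Q_{k_i}$ and stays in $S_i$''. Each has probability at most $p_\ell$. They are independent under $\P$, because they involve disjoint sets of sites and edges. A union bound over the sequence and over the set of fast indices gives
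$$\P\big(H_t\not\subset(1+6\epsilon)tA_\mu\big)\le e^{-Mt}+\big(2\cdot3^{d+1}e^\Delta\,p_\ell^{\epsilon/2}\big)^n.$$
The constant $\Delta$ does not depend on $\ell$. By Lemma~\ref{onebox}, we can fix $\ell$ so that the last term is at most $e^{-n}\le e^{-t/N}$. This proves~\eqref{fixed}.\qed

\begin{thebibliography}{9}

\bibitem{BG}
C.~Bezuidenhout and G.~Grimmett.
The critical contact process dies out.
\emph{Ann. Probab.}, 18(4):1462--1482, 1990.

\bibitem{DG}
R.~Durrett and D.~Griffeath.
Contact processes in several dimensions.
\emph{Z. Wahrsch. Verw. Gebiete}, 59(4):535--552, 1982.

\bibitem{GM12}
O.~Garet and R.~Marchand.
Asymptotic shape for the contact process in random environment.
\emph{Ann. Appl. Probab.}, 22(4):1362--1410, 2012.

\bibitem{GMdop}
O.~Garet and R.~Marchand.
Growth of a population of bacteria in a dynamical hostile environment.
arXiv:1010.4618.

\bibitem{GM14}
O.~Garet and R.~Marchand.
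Large deviations for the contact process in random environment.
\emph{Ann. Probab.}, 42(4):1438--1479, 2014. arXiv:1203.2007.

\bibitem{GK}
G.~Grimmett and H.~Kesten.
First-passage percolation, network flows and electrical resistances.
\emph{Z. Wahrsch. Verw. Gebiete}, 66(3):335--366, 1984.

\bibitem{HHV}
M.~Heydenreich, C.~Hirsch and D.~Valesin.
Uniformity of hitting times of the contact process.
arXiv:1705.00101.

\bibitem{LP}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\end{thebibliography}

\end{document}
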